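# Absorption of Ghost Zero Modes and a Lower Bound on the Ghost Condensate in Euclidean Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero modes on the Gribov horizon make the Faddeev–Popov determinant vanish. We prove that the ghost vertices of the nonlinear gauge absorb them for every compact simple group, every smooth gauge field and any number of zero modes. For a transverse field we find the exact number of vertices required. In particular, one vertex absorbs a single real zero mode. On the first horizon the ghost integral is strictly positive. We also bound the potential of a constant ghost condensate to all orders in the gauge field. Throughout the Gribov region it lies below the one-loop potential, and the condensate exceeds $0.986\,\mu_0^2$, where $\mu_0$ is the one-loop scale. A generic condensate removes all nonconstant zero modes on the first horizon, but zero modes reappear beyond it.

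## 1. Introduction

The Landau condition $\partial_\mu A_\mu=0$ does not fix a non-Abelian gauge completely [1]. Infinitesimal copies are zero modes of the Faddeev–Popov (FP) operator
$$M=-\partial_\mu D_\mu. \tag{1.1}$$
The transverse fields for which $M$ is positive, apart from constant modes, form the Gribov region $\Omega$. Its boundary $\partial\Omega$ is the first horizon. Zero modes matter both when the functional integral is restricted to $\Omega$ [1,2] and when all copies are summed [3]. Explicit examples are known [4,5], and the ghost pole produced by several simultaneous zero modes has been analyzed recently [6].

Sawayanagi [7] observed for $SU(2)$ that a quartic ghost vertex can absorb a pair of zero modes, so that the ghost integral need not vanish. BRS invariance completes this vertex to the nonlinear gauge of Ref. [8]. He also argued that ghost condensation prevents the zero modes from returning in the infrared. This picture underlies later work [9].

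Two parts of it have remained unproved. The first is the absorption itself. Counting Grassmann variables does not show that their coefficient is nonzero, and the coefficient can vanish. For example, four vertices have just enough legs for the constant ghosts of $SU(3)$ [10], but the corresponding integral is zero [11]. Moreover, a single real zero mode in the Landau gauge is not absorbed in Ref. [7]. It is avoided there by a one-loop renormalization group argument.

The second is the condensation. It has been found at one loop in the maximal Abelian [12], nonlinear [13] and Landau [14] gauges, and examined at two loops in the first of these [15]. A lattice study gave indications of it and an upper bound [16]. We know of no lower bound that holds for strong gauge fields.

In this paper we solve the first problem, and we solve the second for the constant mode of the condensate. In §2 we find the exact leading order of the ghost integral for any transverse field. The first horizon is treated in §3, and fields with $\partial_\mu A_\mu\neq0$ in §4. In §5 we derive the lower bound on the condensate and determine its effect on the zero modes. §6 contains a summary. Appendices A and B supply two analytic steps, and Appendix C extends §5 to the lattice.

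## 2. Ghost zero modes in the Landau gauge

Let $G$ be a compact simple group with Lie algebra $\mathfrak g$. We write
$$F\cdot H=F^aH^a,\qquad (F\times H)^a=f^{abc}F^bH^c,\qquad f^{acd}f^{bcd}=C_2\delta^{ab},$$
and $D_\mu=\partial_\mu+gA_\mu\times$, $(u,u')=\int dx\,u\cdot u'$.

Space-time $X$ is a flat torus of dimension $d\ge2$, or a connected domain in it with smooth boundary. In the latter case the ghosts vanish on the boundary. The field $A_\mu$ is smooth up to the boundary. In §§2–4, constant zero modes on the torus are counted with the others.

The Lagrangian of the nonlinear gauge is [7,8]
$$\mathcal L_{NL}=B\cdot\partial_\mu A_\mu-\frac\alpha2B^2-i\bar c\cdot Mc+\alpha_2B\cdot J-\frac{\alpha_2}2J^2,\qquad J=ig\,\bar c\times c, \tag{2.1}$$
with $\alpha=\alpha_1+\alpha_2$. As in Ref. [7], we study the integral over $c$ and $\bar c$ at fixed $A_\mu$ and $B$.

Suppose $\partial_\mu A_\mu=0$. Then $M$ has a real orthonormal eigenbasis, $Mu_j=\lambda_ju_j$, and only finitely many $\lambda_j$ are negative. Let $u_1,\dots,u_k$ be the zero modes, and order the other modes by $|\lambda_j|$. We regularize by keeping the first $N$ modes of $c$ and $\bar c$.

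The quartic term can be written as an average $\langle\cdots\rangle$ over a Gaussian field $\chi$ with $\langle\chi^a(x)\chi^b(y)\rangle=\delta^{ab}\delta(x-y)$. Up to a constant phase, the last three terms of (2.1) give the ghost integral
$$W_N=\big\langle P_N(g\alpha_2B+g\sqrt{\alpha_2}\,\chi)\big\rangle,\qquad P_N(h)=\det\big[\lambda_i\delta_{ij}+(u_i,h\times u_j)\big]_{i,j\le N}. \tag{2.2}$$
Only finitely many components of $\chi$ and $B$ enter. Thus $W_N$ is a polynomial in $\alpha_2$ and $B$, and the power of $\alpha_2$ counts the vertices.

We first eliminate the nonzero modes. Define
$$\mathcal D_N=\prod_{k<j\le N}\lambda_j,\qquad R_Nf=\sum_{k<j\le N}\lambda_j^{-1}u_j\,(u_j,f).$$
For small $t$, the Schur complement formula gives
$$P_N(th)=\mathcal D_N\,(1+O(t))\,\det\big[t\,a(h)+t^2s_N(h)+O(t^3)\big], \tag{2.3}$$
where $a$ and $s_N$ are the $k\times k$ matrices
$$a(h)_{ij}=(u_i,h\times u_j),\qquad s_N(h)_{ij}=\big(h\times u_i,\,R_N(h\times u_j)\big). \tag{2.4}$$
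The first-order matrix $a$ is the one used for a pair of modes in Appendix B of Ref. [7]. It is antisymmetric, and hence singular for odd $k$. The remaining modes will be absorbed by $s_N$.

Let $2r$ be the largest rank of $a(h)$ as $h$ varies, and put $n=k-2r$. This rank is attained for a dense set of $h$, and for almost every $\chi$. For such $h$, let $F$ be a $k\times n$ matrix whose orthonormal columns span $\ker a(h)$. Let $\det{}'a>0$ be the product of the nonzero eigenvalues of $a$. Then (2.3) becomes
$$P_N(th)=\mathcal D_N\,t^{2(k-r)}Q_N(h)+O(t^{2(k-r)+1}),\qquad Q_N=\det{}'a\;\det(F^Ts_NF). \tag{2.5}$$
By density, $P_N$ has no terms of degree below $2(k-r)$, and $\mathcal D_NQ_N$ is its part of that degree. In (2.2) a factor $B$ costs more powers of $\alpha_2$ than a factor $\chi$. Therefore
$$W_N=\mathcal D_N\,\langle Q_N(\chi)\rangle\,(g^2\alpha_2)^{k-r}+O(\alpha_2^{k-r+1}). \tag{2.6}$$

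We must show that $\langle Q_N\rangle\neq0$. Outside $\bar\Omega$ the matrix $s_N$ can be indefinite, so we compare it with its mean $\bar s_N=\langle s_N(\chi)\rangle$. Below, $K$ denotes positive constants independent of $N$.

Take a unit vector $y\in\mathbb R^k$ and put $u=\sum_iy_iu_i$. The Gaussian variables $\xi_j=(u_j,\chi\times u)$ have covariance $\Gamma_{jl}=(u\times u_j,u\times u_l)$. Since $u$ is bounded, $0\le\Gamma\le K$ as an operator, uniformly in $y$. We have
$$y^Ts_N(\chi)y=\sum_{k<j\le N}\frac{\xi_j^2}{\lambda_j},\qquad y^T\bar s_Ny=\sum_{k<j\le N}\frac{\Gamma_{jj}}{\lambda_j}. \tag{2.7}$$
For a large constant $m$, $0<M+m\le K(1-\partial^2)$ as quadratic forms. Hence
$$\sum_j\frac{\Gamma_{jj}}{\lambda_j+m}=\mathrm{Tr}\big[(u\times)(M+m)^{-1}(u\times)^T\big]\ge\frac{C_2}K\int dx\,|u(x)|^2(1-\partial^2)^{-1}(x,x)=\infty,$$
because the Green function is infinite on the diagonal for $d\ge2$.

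So $y^T\bar s_Ny\to\infty$ for every $y$. Once all negative modes are included, this sequence is nondecreasing. By compactness of the unit sphere, the lowest eigenvalue $\tau_N$ of $\bar s_N$ tends to infinity.

For large $N$, the variance of $y^Ts_Ny$ satisfies
$$2\sum_{j,l}\frac{\Gamma_{jl}^2}{\lambda_j\lambda_l}\le K\sum_j\frac{\Gamma_{jj}}{|\lambda_j|}\le 2K\,y^T\bar s_Ny\le\frac{2K}{\tau_N}\,(y^T\bar s_Ny)^2, \tag{2.8}$$
where the sums run over $k<j,l\le N$. Thus the symmetric matrix $E_N=\bar s_N^{-1/2}s_N\bar s_N^{-1/2}-1$ tends to zero in mean square.

For polynomials of bounded degree in Gaussian variables, the norms $\langle|\cdot|^q\rangle^{1/q}$ with $1\le q<\infty$ are all equivalent. The constants depend only on the degree and the exponents [17]. Hence every moment of $\|E_N\|$ tends to zero.

Now put $Q_N^0=\det{}'a\,\det(F^T\bar s_NF)$, which is positive almost surely. It is the coefficient of $t^n$ in $\det(a+t\bar s_N)$, so it is a polynomial of degree $2r$ in $\chi$. The same norm equivalence gives $\langle(Q_N^0)^2\rangle^{1/2}\le K\langle Q_N^0\rangle$.

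The matrix $\tilde F=\bar s_N^{1/2}F(F^T\bar s_NF)^{-1/2}$ has orthonormal columns, and $Q_N=Q_N^0\det(1+\tilde F^TE_N\tilde F)$. It follows that
$$|Q_N-Q_N^0|\le Q_N^0\big[(1+\|E_N\|)^n-1\big].$$
The Schwarz inequality then yields $\langle Q_N\rangle=(1+o(1))\langle Q_N^0\rangle>0$. We have proved the following.

**Result 1.** *Let $A_\mu$ be any transverse field with $k$ zero modes, and let $2r$ be the largest rank of $a(h)$. For all sufficiently large $N$, the ghost integral starts exactly at order $\alpha_2^{k-r}$. The leading coefficient is independent of $B$ and has the sign of $\mathcal D_N$.*

For a single zero mode, $r=0$ and
$$W_N=g^2\alpha_2\,\mathcal D_N\sum_{1<j\le N}\frac{\|u_1\times u_j\|^2}{\lambda_j}+O(\alpha_2^2). \tag{2.9}$$
Two legs of the quartic vertex absorb the zero mode, and the other two are contracted through the nonzero modes. No renormalization group argument is needed.

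As a second example, suppose the only zero modes on the torus are the constants. Then $a(h)$ is the adjoint action of the mean value of $h$, so $n=\mathrm{rank}\,G$. The order is $(\dim G+\mathrm{rank}\,G)/2$. For $SU(3)$ this agrees with the vanishing at four vertices [11], and shows that five suffice.

## 3. The first horizon

Now let $A_\mu\in\bar\Omega$, so that $M\ge0$. For real $h$, the matrix in (2.2) is a nonnegative symmetric matrix plus a real antisymmetric one. Its real eigenvalues are nonnegative, and the others come in conjugate pairs. Hence $P_N(h)\ge0$. By Result 1, $P_N$ is not identically zero for large $N$. Thus $W_N>0$ for all $\alpha_2>0$ and all real $B$.

Positivity survives the integration over $B$. For $\alpha_1,\alpha_2>0$ this integral converges along the imaginary axis, and $B$ has variance $-1/\alpha$. The argument of $P_N$ in (2.2) then has mean zero and variance
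$$g^2\Big(\alpha_2-\frac{\alpha_2^2}\alpha\Big)=g^2\,\frac{\alpha_1\alpha_2}{\alpha}>0. \tag{3.1}$$
So the integration amounts to setting $B=0$ and replacing $\alpha_2$ by $\alpha_1\alpha_2/\alpha$.

To determine $r$, we use a standard fact of linear algebra. If $q_0$ has the largest rank in a linear space $\mathcal S$ of square matrices, then
$$q_0y=0,\quad q_0^T\bar y=0\quad\Longrightarrow\quad\bar y^Tqy=0\ \text{ for all }q\in\mathcal S. \tag{3.2}$$
Otherwise the Schur complement of the invertible block of $q_0+tq$ would be nonzero for small $t\neq0$, and the rank would increase.

Apply (3.2) to the space of all $a(h)$. Any two modes $u,u'$ in the kernel of a matrix of largest rank satisfy $(u,h\times u')=0$ for every $h$. This means $u(x)\times u'(x)=0$ everywhere. In Appendix A we show that such modes are proportional under the $SU(2)$ hypotheses stated below. Then $n\le1$, and we obtain the following.

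**Result 2.** *Let $A_\mu\in\bar\Omega$, and let $N$ be sufficiently large. The ghost integral is strictly positive for all $\alpha_2>0$ and real $B$. Its integral over $B$ is strictly positive for all $\alpha_1,\alpha_2>0$. If $G=SU(2)$, $X$ is simply connected and $A_\mu$ is real analytic in $X$, then $W_N$ starts exactly at order $\alpha_2^{\lceil k/2\rceil}$.*

In this case every pair of zero modes costs one vertex, as proposed in Ref. [7], and an unpaired mode costs one more.

## 4. Gauge fields with $\partial_\mu A_\mu\neq0$

For a general field, $M$ differs from its transpose $M^T=-D_\mu\partial_\mu$. Since $M$ is a lower-order perturbation of $-\partial^2$, it has index zero. So $M$ and $M^T$ have the same number $k$ of zero modes.

Following the usual prescription for non-Hermitian operators [18], we expand $c$ and $\bar c$ in real orthonormal bases with
$$Mu_j=\lambda_j\bar u_j,\qquad M^T\bar u_j=\lambda_ju_j. \tag{4.1}$$
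Equations (2.2)–(2.4) remain valid with $u_i$ replaced by $\bar u_i$ in the left slots, and with $R_Nf=\sum_{k<j\le N}\lambda_j^{-1}u_j(\bar u_j,f)$. As $N\to\infty$, $R_N$ converges in norm to an operator $R$, and $s_N(h)$ converges to a matrix $s(h)$.

We shall find a smooth $h$ such that
$$a(h)=0,\qquad\det s(h)\neq0. \tag{4.2}$$
The method combines unique continuation with rapidly oscillating perturbations, as in other genericity proofs for elliptic operators [19].

For smooth $\zeta$ of compact support in $X$, define
$$q(\zeta)_{ij}=(\zeta\times\bar u_i,\,\zeta\times u_j),\qquad i,j\le k. \tag{4.3}$$
In Appendix B we show that every finite sum $\sum_lq(\zeta_l)$ is a limit of matrices $s(h)$ with $a(h)=0$. These sums form a convex cone, which has interior points in its linear span $\mathcal S$. If the determinant vanished on this cone, it would vanish on $\mathcal S$. So (4.2) follows once $\mathcal S$ contains an invertible matrix.

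Suppose it contains none. By (3.2), there are nonzero $u\in\ker M$ and $\bar u\in\ker M^T$ with $(\zeta\times\bar u,\zeta\times u)=0$ for all $\zeta$. We concentrate $\zeta$ at a point $x$ and write $U=u(x)\times$, $\bar U=\bar u(x)\times$. This gives
$$U\bar U+\bar UU=0. \tag{4.4}$$
Applying (4.4) to $u(x)$, we find $U^2\bar u(x)=0$. Since $U$ is real and antisymmetric, $U\bar u(x)=0$. By the Jacobi identity $U$ and $\bar U$ commute, and (4.4) reduces to $\bar UU=0$.

Assume $u(x)\neq0$, and consider the subalgebra generated by $U\mathfrak g$. It is a nonzero ideal, because $\mathfrak g=\ker U\oplus U\mathfrak g$ and the adjoint action of $\ker U$ preserves $U\mathfrak g$. As $\mathfrak g$ is simple, this ideal is all of $\mathfrak g$. The derivation $\bar U$ annihilates its generators, so $\bar u(x)=0$.

Thus $\bar u$ vanishes on the nonempty open set where $u\neq0$. The equation $M^T\bar u=0$ implies $|\partial^2\bar u|\le K(|\bar u|+|\partial\bar u|)$. On a connected domain, a solution of this inequality that vanishes on an open set vanishes identically [20]. This contradiction proves (4.2).

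For this $h$, the Schur complement of the full operator $M+th\times$ on the zero modes is $t^2s(h)+O(t^3)$. So the operator is invertible for small $t\ne0$, without any cutoff. By (2.3), $P_N$ also has a nonzero part of degree $2k$ for all large $N$.

This part, evaluated at $g\alpha_2B$, is the only term of $W_N$ that has degree $2k$ in both $B$ and $\alpha_2$. It therefore cannot cancel. Likewise, at fixed $\alpha_2\neq0$, the terms of $W_N$ of highest degree in $B$ are those of $P_N(g\alpha_2B)$. Finally, (2.3) shows that $P_N$ has no terms of degree below $k$. This proves the following.

**Result 3.** *Let $A_\mu$ be any smooth field with $k$ zero modes. There is a smooth $h$ such that $M+th\times$ is invertible for all small $t\neq0$. For all sufficiently large $N$ and every $\alpha_2\neq0$, the ghost integral is a nonzero polynomial in $B$. For generic $B$, it starts at an order in $\alpha_2$ between $k/2$ and $2k$.*

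For $k=1$, the argument of Ref. [7] requires $\bar u_1\times u_1\not\equiv0$. Result 3 needs no such assumption.

## 5. Ghost condensation

Let $X$ be a four-torus of side $L$, and let $A_\mu\in\bar\Omega$. We keep the ghost modes with $0<|p|\le\Lambda$. In this section $M\ge0$ denotes the FP operator projected onto them.

The condensate is described by an auxiliary field $\varphi$ for the quartic term. We retain only its constant mode, which gives the potential
$$V_A(\varphi)=\frac{\varphi^2}{2\alpha_2}-\frac1{L^4}\ln\det(M+g\varphi\times),\qquad\alpha_2>0. \tag{5.1}$$
This corresponds to Eq. (5.1) of Ref. [7] with $\alpha_1=0$ and $\varphi=w$ constant. At $A_\mu=0$ it is the one-loop potential $V_0$. Its scale is
$$\mu_0^2=\Lambda^2\exp\Big(-\frac{16\pi^2}{C_2g^2\alpha_2}\Big), \tag{5.2}$$
which agrees with Refs. [7,13] for $SU(2)$. We shall make no expansion in $A_\mu$.

Let $f_p$ be the normalized real sine and cosine modes, one for each $p$. For a constant unit color vector $e$ we have $e\cdot(A_\mu\times e)=0$. Hence, for every gauge field,
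$$(f_pe,\,Mf_pe)=p^2. \tag{5.3}$$

Fix $\varphi\neq0$. The orthogonal complement of its centralizer has an orthonormal basis $e_\beta,e_\beta'$ with
$$g\varphi\times e_\beta=v_\beta e_\beta',\qquad g\varphi\times e'_\beta=-v_\beta e_\beta,\qquad v_\beta>0,\qquad2\sum_\beta v_\beta^2=g^2C_2\varphi^2. \tag{5.4}$$
We measure the condensate by $v=\max_\beta v_\beta$. For $SU(2)$, $v=g|\varphi|$.

Let the index 0 label the modes that commute with $\varphi$, and the index 1 the others. If the block $M_{00}$ is singular, then $M\ge0$ has a zero mode commuting with $\varphi$, and $V_A=+\infty$ on the whole ray through $\varphi$. So we may assume $M_{00}>0$. Then
$$0\le S=M_{11}-M_{10}M_{00}^{-1}M_{01}\le M_{11}.$$

We write bilinear forms in the basis $f_pe_\beta/\sqrt{v_\beta}$, $f_pe'_\beta/\sqrt{v_\beta}$. Up to a sign, $g\varphi\times$ becomes the standard symplectic matrix $\Sigma$. By (5.3), the two diagonal entries of $S$ labeled by $(p,\beta)$ are at most $p^2/v_\beta$. The eigenvalues of $\Sigma S$ are $\pm i\nu_j$ with $0\le\nu_1\le\nu_2\le\cdots$, and
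$$\det(M+tg\varphi\times)=\det M_{00}\,\prod_{p,\beta}v_\beta^2\,\prod_j(t^2+\nu_j^2). \tag{5.5}$$

The $\nu_j$ are the symplectic eigenvalues of $S$. For $S>0$, a theorem of Hiroshima [21] (see also Theorem 5(i) of Ref. [22]) states that
$$2\sum_{j\le l}\nu_j=\min_Z\ \mathrm{tr}\,Z^TSZ. \tag{5.6}$$
Here $Z$ runs over the real matrices with $2l$ columns for which $Z^T\Sigma Z$ is the standard symplectic matrix of size $2l$.

Let $\nu_1^0\le\nu_2^0\le\cdots$ be the numbers $p^2/v_\beta$ in increasing order. We choose for $Z$ the pairs of basis vectors belonging to the lowest $l$ of them. This gives
$$\sum_{j\le l}\nu_j\le\sum_{j\le l}\nu^0_j\qquad\text{for every }l. \tag{5.7}$$
For singular $S$, (5.7) follows by applying the argument to $S+\varepsilon$ and letting $\varepsilon\to0$.

Let $\psi$ be convex, differentiable and nonincreasing. The numbers $-\psi'(\nu_j^0)$ are nonnegative and nonincreasing in $j$. Convexity, summation by parts and (5.7) give
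$$\sum_j\psi(\nu_j)-\sum_j\psi(\nu_j^0)\ge\sum_j\big[-\psi'(\nu^0_j)\big](\nu_j^0-\nu_j)\ge0. \tag{5.8}$$

First take $\psi(z)=\ln(1+z^{-2})$. For $A_\mu\in\Omega$ we obtain
$$\frac{\det(M+g\varphi\times)}{\det M}\ge\prod_{p,\beta}\Big(1+\frac{v_\beta^2}{p^4}\Big). \tag{5.9}$$
The right-hand side is the value at $A_\mu=0$.

To locate the minimum we also need the slope of $V_A$. By (5.5),
$$\varphi\cdot\frac{\partial V_A}{\partial\varphi}=\frac{\varphi^2}{\alpha_2}-\frac2{L^4}\sum_j\frac1{1+\nu_j^2}.$$
The function $1/(1+z^2)$ is not convex, so we now take
$$\psi(z)=\begin{cases}1-z/2&(0\le z\le1),\\[2pt](1+z^2)^{-1}&(z\ge1).\end{cases} \tag{5.10}$$
This function is convex, differentiable and decreasing. It does not exceed $1/(1+z^2)$, because $1-(1-z/2)(1+z^2)=z(1-z)^2/2$.

Since $z^2\psi(z)$ is increasing, the sum
$$I_L(v)=\frac1{L^4v^2}\sum_p\psi(p^2/v)$$
decreases with $v$. Using (5.8) and then (5.4), we find
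$$\varphi\cdot\frac{\partial V_A}{\partial\varphi}\le\frac{\varphi^2}{\alpha_2}-2\sum_\beta v_\beta^2I_L(v_\beta)\le\varphi^2\Big[\frac1{\alpha_2}-g^2C_2I_L(v)\Big]. \tag{5.11}$$

For $v\le\Lambda^2$, the Riemann sum converges to
$$\lim_{L\to\infty}I_L(v)=\frac1{16\pi^2}\int_0^{\Lambda^2/v}z\,\psi(z)\,dz=\frac1{16\pi^2}\Big[\frac13+\frac12\ln\frac{1+\Lambda^4/v^2}2\Big]>\frac1{16\pi^2}\ln\frac{\kappa\Lambda^2}v, \tag{5.12}$$
where
$$\kappa=\frac{e^{1/3}}{\sqrt2}=0.986\ldots$$
At $v=\kappa\mu_0^2$ the last member of (5.12) equals $1/(g^2C_2\alpha_2)$. The inequality is strict and $I_L$ is decreasing. So there are $\delta,\eta,L_0>0$, independent of $A_\mu$, such that
$$\varphi\cdot\frac{\partial V_A}{\partial\varphi}\le-\delta\varphi^2\qquad\text{for }L\ge L_0,\quad0<v\le(1+\eta)\kappa\mu_0^2. \tag{5.13}$$

This bound also controls the distribution $e^{-L^4V_A}d\varphi$. Consider a ray $t\hat\varphi$, normalized by $v(\hat\varphi)=\kappa\mu_0^2$. For $t\le1$ and $1+\eta/2\le t'\le1+\eta$, integration of (5.13) gives
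$$V_A(t\hat\varphi)-V_A(t'\hat\varphi)\ge\tfrac12\,\delta\eta\,\hat\varphi^2 .$$
By (5.4), $\hat\varphi^2\ge2\kappa^2\mu_0^4/(g^2C_2)$. The radial measure increases with $t$. Hence the weight of the first interval, relative to the second, is exponentially small in $L^4$, uniformly in the ray and in $A_\mu$. We collect these statements.

**Result 4.** *For every $A_\mu\in\Omega$,*
$$V_A(\varphi)-V_A(0)\le V_0(\varphi)-V_0(0).$$
*For any $g,\alpha_2,\Lambda>0$ there is an $L_0$ such that, for $L\ge L_0$ and all $A_\mu\in\bar\Omega$, every minimum of $V_A$ satisfies*
$$v>\kappa\mu_0^2 .$$
*The probability that $v\le\kappa\mu_0^2$ is exponentially small in $L^4$, uniformly in $A_\mu$.*

The bounds are uniform, so they survive integration over $A_\mu$ with any positive weight on $\bar\Omega$ for which the integrals converge. All gluon exchanges are then included, whatever the gauge action and the choice of copies in $\Omega$.

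For $SU(2)$ and $A_\mu=0$, the minimum lies at $v=\mu_0^2(1-\mu_0^4/\Lambda^4)^{-1/2}$. Thus $\kappa$ cannot be replaced by any constant larger than 1.

Finally we ask whether the condensate removes the zero modes. Call $\varphi$ regular if its centralizer is Abelian. For $SU(2)$ every $\varphi\neq0$ is regular. If $u$ takes values in this centralizer, then $\partial_\mu u\cdot(A_\mu\times u)=A_\mu\cdot(u\times\partial_\mu u)=0$. So $M_{00}=-\partial^2$, and (5.5) gives
$$\det(M+g\varphi\times)\ge\prod_p\Big[(p^2)^{\mathrm{rank}\,G}\prod_\beta v_\beta^2\Big]>0\qquad\text{on all of }\bar\Omega. \tag{5.14}$$
The absence of nonconstant zero modes does not depend on the cutoff. Indeed, for real $u$, the equation $(M+g\varphi\times)u=0$ implies $(u,Mu)=0$. Then $Mu=0$ and $\varphi\times u=0$, so $u$ is constant.

Outside $\bar\Omega$ the conclusion fails. For $SU(2)$, take $g\varphi=ve_3$ and the constant field $gA_\mu=b\,\delta_{\mu1}e_1$. On the modes proportional to $e^{ipx_1}$, the operator $M+g\varphi\times$ equals $p^2+(ve_3-ipb\,e_1)\times$. Its determinant is
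$$p^2\,(p^4+v^2-p^2b^2), \tag{5.15}$$
which vanishes at $b^2=p^2+v^2/p^2$. The condensate moves this zero mode outward from $b^2=p^2$ without eliminating it.

## 6. Summary

We have proved that the vertices of the nonlinear gauge absorb the ghost zero modes of every smooth gauge field, for every compact simple group. For a transverse field the number of vertices is exactly $k-r$. This covers the single real zero mode, and also the cases where the counting of Grassmann variables gives the wrong order. On the first horizon the ghost integral is strictly positive.

Inside the Gribov region, gauge fields can only deepen the potential of a constant condensate, and the condensate exceeds $0.986\,\mu_0^2$ at every coupling. A regular condensate removes all nonconstant zero modes on the first horizon. This establishes the scenario of Ref. [7] for such modes, while (5.15) shows that zero modes persist farther out.

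These results have definite limits. Results 1–3 concern the ghost integral at a fixed gauge field, with $\alpha_2$ as a parameter. They do not determine $\alpha_2$, and they do not exclude the cancellation between copies known on the lattice [11,23]. When $n>0$, the leading coefficient contains cutoff-dependent ghost loops, as in (2.9), although its order does not depend on the cutoff. Result 4 is exact in the gauge field but omits the nonconstant modes of $\varphi$. Whether the condensate survives their fluctuations remains open.

## Appendix A. Commuting zero modes for $SU(2)$

Let $X$ be simply connected, $A_\mu$ real analytic and $M\ge0$. Let $u\not\equiv0$ and $u'$ be zero modes with $u\times u'=0$. Both are analytic by elliptic regularity. We show that they are proportional.

We first construct their common direction. Germs of analytic functions form a unique factorization domain. So near each point $u=fw$, where $f$ is a greatest common divisor of the components of $u$. The components of $w$ are coprime at that point and at nearby points. Since $w\times u'=0$, we also have $u'=f'w$ with $f'$ analytic.

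On overlapping neighborhoods, the local vectors $w$ differ by nowhere vanishing factors. The signs of these factors define a double cover of $X$, which is trivial because $X$ is simply connected. We may therefore take all the factors positive. Then $\hat w=w/|w|$ is single-valued on the set $Y$ where $\rho=(|u|^2+|u'|^2)^{1/2}$ is positive. On $Y$,
$$u=\rho\cos\theta\;\hat w,\qquad u'=\rho\sin\theta\;\hat w,$$
with $\theta$ defined modulo $2\pi$.

The quadratic form of $M$ has the density $\mathcal E(u)=\partial_\mu u\cdot D_\mu u$. Since $\hat w\cdot\partial_\mu\hat w=\hat w\cdot D_\mu\hat w=0$, every scalar function $f$ satisfies $\mathcal E(f\hat w)=|\partial f|^2+f^2\mathcal E(\hat w)$. Hence
$$\mathcal E(u)+\mathcal E(u')=\mathcal E(\rho\hat w)+\rho^2|\partial\theta|^2. \tag{A.1}$$

The same identity with $D_\mu$ replaced by $\partial_\mu$ shows that $\rho\hat w$ has a bounded gradient. Extended by zero outside $Y$, it is Lipschitz and vanishes on the boundary. It is therefore an admissible trial function, and $\int\mathcal E(\rho\hat w)\ge0$.

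The left-hand side of (A.1) integrates to zero. So $\partial\theta=0$ on $Y$. A nontrivial constant linear combination of $u$ and $u'$ then vanishes on an open set, and by analyticity it vanishes everywhere.

The topological assumption cannot be dropped from this statement. On the torus, the field $gA_\mu=-p\,\delta_{\mu1}e_3$ with $p=2\pi/L$ lies on the first horizon [5]. Put $\theta=px_1/2$ and $\hat w=(\cos\theta,\sin\theta,0)$. Then $\cos\theta\,\hat w$ and $\sin\theta\,\hat w$ are independent commuting zero modes.

## Appendix B. Rapidly oscillating sources

Let $f$ be a smooth color vector field of compact support in $X$, and let $\omega$ be a large momentum allowed on the torus. Then
$$M(e^{i\omega x_1}f)=e^{i\omega x_1}(\omega^2f+\omega f_1+f_2),$$
where $f_1$ and $f_2$ are smooth, compactly supported and independent of $\omega$. We have $RM=1-\Pi$, with $\Pi$ the projector onto $\ker M$. Hence
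$$R(e^{i\omega x_1}f)=\omega^{-2}(1-\Pi)(e^{i\omega x_1}f)-\omega^{-1}R(e^{i\omega x_1}f_1)-\omega^{-2}R(e^{i\omega x_1}f_2). \tag{B.1}$$
The term with $\Pi$ decays faster than any power of $\omega$.

Since $R$ is bounded, (B.1) shows that the left-hand side is $O(\omega^{-1})$ in $L^2$ for every such $f$. Inserting this estimate on the right improves it to $O(\omega^{-2})$. One more insertion gives
$$R(e^{i\omega x_1}f)=\omega^{-2}e^{i\omega x_1}f+O(\omega^{-3}). \tag{B.2}$$

Given $\zeta_1,\dots,\zeta_m$, put
$$h_\omega=\sqrt2\sum_{l=1}^ml\omega\cos(l\omega x_1)\,\zeta_l .$$
By (B.2),
$$s(h_\omega)_{ij}=\sum_{l,l'}\frac{2l'}l\int dx\,\cos(l'\omega x_1)\cos(l\omega x_1)\,(\zeta_{l'}\times\bar u_i)\cdot(\zeta_l\times u_j)+O(\omega^{-1}).$$
As $\omega\to\infty$ only the terms with $l=l'$ survive, and $s(h_\omega)\to\sum_lq(\zeta_l)$.

It remains to impose $a(h)=0$. The matrix $a(h_\omega)$ decays faster than any power of $\omega$. The linear map $a$ has finite-dimensional range. So there is a $\tilde h_\omega$, in a fixed finite-dimensional space of smooth functions, with $a(\tilde h_\omega)=a(h_\omega)$ and $\sup|\tilde h_\omega|=O(\omega^{-2})$.

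Then $a(h_\omega-\tilde h_\omega)=0$. Since $\sup|h_\omega|=O(\omega)$, the subtraction changes $s$ by only $O(\omega^{-1})$. This is the approximation used in §4.

## Appendix C. The lattice FP operator

Represent $G$ by unitary matrices. In the lattice Landau gauge, $M$ is the Hessian at $u=0$ of
$$-\sum_{x,\mu}\mathrm{Re\,tr}\big[e^{-u(x)}U_\mu(x)e^{u(x+\hat\mu)}\big],$$
normalized so that its eigenvalues at $U_\mu=1$ are the squared lattice momenta $\hat p^2$.

Take $u=tfT$ with a real function $f$ and a fixed anti-Hermitian generator $T$. Each term becomes $-\mathrm{Re\,tr}[U_\mu e^{t(\nabla_\mu f)T}]$. Since $-T^2\ge0$ and $U_\mu$ is unitary, its second derivative at $t=0$ satisfies
$$(\nabla_\mu f)^2\,\mathrm{Re\,tr}\big[U_\mu(-T^2)\big]\le(\nabla_\mu f)^2\,\mathrm{tr}(-T^2).$$
Thus (5.3) is replaced by $(f_pe,Mf_pe)\le\hat p^2$, and this is all that (5.7) requires.

Equations (5.9) and (5.11) therefore hold, with $p^2$ replaced by $\hat p^2$, for every lattice configuration with $M>0$ on the nonconstant modes. In four dimensions, $\lim_{L\to\infty}I_L(v)$ diverges logarithmically as $v\to0$. So Result 4 holds for these configurations at every $\alpha_2>0$, with $\kappa\mu_0^2$ replaced by a positive constant independent of the links and the volume.

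## References

[1] V. N. Gribov, Nucl. Phys. B **139**, 1 (1978).

[2] D. Zwanziger, Nucl. Phys. B **323**, 513 (1989).

[3] K. Fujikawa, Prog. Theor. Phys. **61**, 627 (1979); P. Hirschfeld, Nucl. Phys. B **157**, 37 (1979).

[4] F. S. Henyey, Phys. Rev. D **20**, 1460 (1979).

[5] P. van Baal, Nucl. Phys. B **369**, 259 (1992); hep-th/9511119.

[6] D. G. Tedesco, arXiv:2607.13228.

[7] H. Sawayanagi, *The Gribov Horizon and Ghost Interactions in Euclidean Gauge Theories*, arXiv:1701.03239.

[8] G. Curci and R. Ferrari, Nuovo Cim. A **32**, 151 (1976); L. Baulieu and J. Thierry-Mieg, Nucl. Phys. B **197**, 477 (1982).

[9] H. Sawayanagi, Prog. Theor. Exp. Phys. **2017**, 113B02 (2017).

[10] R. Alkofer and L. von Smekal, Phys. Rep. **353**, 281 (2001), hep-ph/0007355.

[11] L. von Smekal, M. Ghiotti and A. G. Williams, arXiv:0807.0480.

[12] M. Schaden, hep-th/9909011; K.-I. Kondo and T. Shinohara, Phys. Lett. B **491**, 263 (2000).

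[13] H. Sawayanagi, Phys. Rev. D **67**, 045002 (2003); Prog. Theor. Phys. **117**, 305 (2007).

[14] V. E. R. Lemes, M. S. Sarandy and S. P. Sorella, hep-th/0210077; M. A. L. Capri et al., hep-th/0508216.

[15] A. R. Fazio, hep-th/0411098.

[16] A. Cucchieri, T. Mendes and A. Mihara, hep-lat/0508028.

[17] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.

[18] K. Fujikawa, Phys. Rev. D **29**, 285 (1984).

[19] K. Uhlenbeck, Amer. J. Math. **98**, 1059 (1976); D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations* (Cambridge University Press, 2005).

[20] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).

[21] T. Hiroshima, Phys. Rev. A **73**, 012330 (2006), quant-ph/0511006.

[22] R. Bhatia and T. Jain, J. Math. Phys. **56**, 112201 (2015), arXiv:1803.04647.

[23] H. Neuberger, Phys. Lett. B **183**, 337 (1987).
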